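\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ncsup}[1]{{\sup_{#1}}^{+}\,}

\title{Sharp dimension-free operator-valued maximal inequalities\\
for discrete Euclidean balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
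\maketitle

\begin{abstract}
We show that the operator-valued Hardy--Littlewood maximal operator over all
Euclidean balls in $\Z^d$ has $L_p$ norm comparable to $(p/(p-1))^2$, with
absolute constants, for every $d\ge1$ and $1<p\le\infty$. This extends the
recent scalar dimension-free theorem to arbitrary semifinite von Neumann
algebras, with the optimal dependence on $p$. We also obtain dimension-free
ergodic and Fefferman--Stein inequalities. The proof writes discrete Gaussians
as averages of martingales and dominates each ball by a kernel which is
exponentially close to a bounded combination of Gaussians. Large radii are
controlled by the decay of the $L_p$ norm along the heat flow.
\end{abstract}

\section{Introduction}

For integers $d\ge1$ and $n\ge0$ put
\[
 B_{d,n}=\{y\in\Z^d:|y|^2\le n\},\qquad
 M_{d,n}f(x)=\frac1{|B_{d,n}|}\sum_{y\in B_{d,n}}f(x-y).
\]
These are all the lattice averages over centered Euclidean balls. Stein proved
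that the corresponding maximal operator on $\R^d$ has an $L^p$ bound
independent of $d$ for each $p>1$ \cite{SS}, and asked about its discrete
analogue. Bourgain, Mirek, Stein and Wr\'obel treated large radii
\cite{BMSW-cubes,BMSW-large} and, for $p\ge2$, dyadic radii
\cite{BMSW-dyadic}. Niksi\'nski and Wr\'obel treated small radii \cite{NW}.
The question was answered by Hormozi, Niksi\'nski and Wr\'obel \cite{HNW}, and
another proof was given by Jin and Su \cite{JS}: for $1<p\le\infty$,
\begin{equation}\label{eq:scalar}
 \Big\|\sup_{n\ge0}|M_{d,n}f|\Big\|_{\ell^p(\Z^d)}\le C_p\|f\|_{\ell^p(\Z^d)}
\end{equation}
with $C_p$ independent of $d$. Both proofs use the theorem of Mirek, Szarek and
Wr\'obel on discrete Gaussians \cite{MSW} and an expansion whose order tends to
infinity as $p\to1$.

Now let $f$ take values in the noncommutative space $L_p(\M)$ of a semifinite
von Neumann algebra $\M$, for instance in a Schatten class. A pointwise supremum
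no longer exists. For $f\ge0$, a maximal inequality asks instead for one
operator-valued function $b$, of controlled norm, such that
$M_{d,n}f(x)\le b(x)$ for all $n$ and $x$. The least norm of such a $b$ is
written $\|\ncsup{n}M_{d,n}f\|_p$; the general definition is recalled in
Section~\ref{sec:setup}. Junge \cite{Junge} proved Doob's inequality in this
sense, and Junge and Xu \cite{JX05} showed that its constant has order
$(p-1)^{-2}$ as $p\to1$. Mei \cite{Mei} proved the operator-valued
Hardy--Littlewood inequality, and Hong \cite{Hong} obtained dimension-free
bounds for balls in $\R^d$. On $\Z^d$, the dimension-free operator-valued
results for balls known to us are those of Lai and Zhang \cite{LZ}, which cover
dyadic radii for $p\ge2$ and large radii for $p>1$.

We treat all radii and all $p>1$, and find the order of the best constant.

\begin{theorem}[Operator-valued maximal inequality]\label{thm:main}
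Let $\mathfrak C(p,d)$ be the least constant such that
\[
 \Big\|\ncsup{n\ge0}M_{d,n}f\Big\|_p\le\mathfrak C(p,d)\,\|f\|_p
\]
for every semifinite von Neumann algebra $\M$ and every
$f\in\ell^p(\Z^d;L_p(\M))$. There are absolute constants $c,C>0$ such that,
for all $d\ge1$ and $1<p\le\infty$,
\[
 c\Big(\frac p{p-1}\Big)^2\le\mathfrak C(p,d)\le C\Big(\frac p{p-1}\Big)^2 .
\]
The lower bound holds already for matrix algebras.
\end{theorem}

\begin{corollary}[Ergodic averages]\label{cor:ergodic}
Let $\alpha$ be an action of $\Z^d$ on $\M$ by trace-preserving
$*$-automorphisms, and let
$M_n^\alpha a=|B_{d,n}|^{-1}\sum_{y\in B_{d,n}}\alpha_y(a)$. For
$1<p<\infty$ and $a\in L_p(\M)$,
\[
 \Big\|\ncsup{n\ge0}M^\alpha_na\Big\|_p\le C\Big(\frac p{p-1}\Big)^2\|a\|_p
\]
with an absolute constant $C$.
\end{corollary}

The method also gives the discrete counterpart of a theorem of Deleaval and
Kriegler \cite{DK}.

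\begin{theorem}[Fefferman--Stein inequality]\label{thm:FS}
For $1<p,q<\infty$ there is $C_{p,q}$, independent of $d$, such that all
sequences of functions $f_j:\Z^d\to\mathbb C$ satisfy
\[
 \Big\|\Big(\sum_j\sup_{n\ge0}|M_{d,n}f_j|^q\Big)^{1/q}\Big\|_p
 \le C_{p,q}\Big\|\Big(\sum_j|f_j|^q\Big)^{1/q}\Big\|_p .
\]
\end{theorem}

\begin{remark}[Comparison with earlier work]
For $\M=\mathbb C$, Theorem~\ref{thm:main} gives \eqref{eq:scalar} with
$C_p\le C(p/(p-1))^2$. We use neither \eqref{eq:scalar} nor the theorem of
\cite{MSW}. The plan of splitting an average into Gaussians and a residual, and
of interpolating the residual one radius at a time, comes from \cite{HNW,JS}.
Lemma~\ref{lem:theta}(iii) is a simple form of a theta-quotient bound of
\cite{HNW}. The saddle parameter goes back to Mazo and Odlyzko \cite{MO}.

Our sharpness assertion concerns operator-valued functions only. We do not
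settle the endpoint question of a dimension-free weak type $(1,1)$ inequality,
even for scalars; see \cite{SpSt} for recent progress on $\R^d$.
\end{remark}

\subsection{Proof strategy}

Write $K=p/(p-1)$. A discrete Gaussian is an average of conditional
expectations along nested filtrations, by Jacobi's product formula. Its maximal
function therefore has norm $O(K^2)$. Every other contribution must be kept
within this order.

For $n\le d^3$ we do not approximate the ball itself. We dominate it by a
Gaussian times a band-limited function of $|y|^2$. Only a short arc around the
positive saddle then occurs, so there is no parity branch and there are no remote
arcs. Put $\kappa=\min(n,d)$. Bernstein's inequality for polynomials shows that
the new kernel is a bounded combination of Gaussians, up to a multiplier error
$e^{-c\sqrt\kappa}$. This handles $\kappa>K^{5/2}$. A direct estimate on
windows of radii handles smaller $\kappa$ at a total cost $K^{7/4}\log K$.

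For $n>d^3$ we pass to $\R^d$, where we need Hong's theorem with the optimal
order $K^2$. The main step is an operator inequality which compares the heat
flow at times $t$ and $2t$, with errors that are $\ell^p$-summable over dyadic
$t$.

\paragraph{Organization.}
Section~\ref{sec:setup} fixes notation and states the results we quote.
Gaussian averages are treated in Section~\ref{sec:gauss}, the finite range of
radii in Section~\ref{sec:finite}, and large radii in Section~\ref{sec:large}.
Section~\ref{sec:assembly} contains the proofs of the statements above.

\section{Maximal norms and notation}\label{sec:setup}

The letters $c,C$ and the symbols $\lesssim,\asymp,O(\cdot)$ refer to absolute
constants. We write $e(u)=e^{2\pi iu}$. The algebra $\M$ carries a normal
semifinite faithful trace $\tr$. For a $\sigma$-finite measure space $\Omega$
we identify $L_p(L_\infty(\Omega)\bar\otimes\M)$ with $L_p(\Omega;L_p(\M))$ and
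denote it simply by $L_p$. Until Section~\ref{sec:assembly},
\[
 1<p\le2,\qquad K=\frac p{p-1}\ge2 .
\]

For a family $(x_i)$ in $L_p$, one defines $\|\ncsup{i}x_i\|_p$ as the infimum
of $\|a\|_{2p}\sup_i\|y_i\|_\infty\|b\|_{2p}$ over all factorizations
$x_i=ay_ib$. This is the norm of the space $L_p(\ell_\infty)$.

\subsection{Estimates from the literature}

For (M1)--(M3) see \cite{Junge} and \cite[Section~2]{JX07}.
\begin{itemize}
\item[(M1)] The norm of a family is the supremum of the norms of its finite
subfamilies. For self-adjoint $x_i$ and $1<p<\infty$, it is the least norm of a
\emph{majorant}, that is, of an element $b$ with $-b\le x_i\le b$ for all $i$.
\item[(M2)] One has $\|\ncsup{i}x_i\|_p\le\sum_i\|x_i\|_p$, and
$\|\ncsup{i}c_ix\|_p\le\sup_i|c_i|\,\|x\|_p$ for scalars $c_i$. If all
$x_i\ge0$, then $(\sum_ix_i^p)^{1/p}$ is a majorant, since $t^{1/p}$ is
operator monotone.
\item[(M3)] The spaces $L_p(\ell_\infty)$, $1\le p\le\infty$, form a complex
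interpolation scale, isometrically.
\item[(M4)] (Doob's inequality \cite{Junge,JX05}.) A finite nested family of
trace-preserving conditional expectations satisfies
$\|\ncsup{i}\E_ix\|_p\le CK^2\|x\|_p$.
\item[(M5)] (Birman--Koplienko--Solomyak \cite{BKS}; see \cite{DD} for
semifinite algebras.) If $A,B\ge0$ belong to $L_2$ and $0<\theta\le1$, then
$\|A^\theta-B^\theta\|_{2/\theta}\le\|A-B\|_2^\theta$.
\end{itemize}

Every $f\in L_p$ is a combination of four positive elements of no larger norm,
so in proving upper bounds we may assume $f\ge0$. An inequality between scalar
convolution kernels then gives the same inequality between their convolutions
with $f$. Finally, interpolation between $L_1$ and the Hilbert space $L_2$
gives, for an integrable scalar kernel $k$,
\begin{equation}\label{eq:interp}
 \|k*f\|_p\le\|k\|_1^{1-2/K}\,\|\widehat k\|_\infty^{2/K}\,\|f\|_p .
\end{equation}

\section{Gaussian averages and martingales}\label{sec:gauss}

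For $|z|<1$ let $h(z,x)=\sum_{k\in\Z}z^{k^2}e(kx)$ and $h(z)=h(z,0)$. By
Jacobi's triple product formula, $h(z)\ne0$ and
\begin{equation}\label{eq:jacobi}
 \frac{h(z,x)}{h(z)}=\prod_{j\ge1\text{ odd}}\big(1-q(z^j)\sin^2\pi x\big),
 \qquad q(w)=\frac{4w}{(1+w)^2}.
\end{equation}
For $0<\rho<1$ let $G_\rho$ be convolution on $\Z^d$ with
$g_\rho(y)=\rho^{|y|^2}/h(\rho)^d$. Let $T_t$ be convolution on $\R^d$ with
$\gamma_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$.

\begin{proposition}[Gaussian maximal inequalities]\label{prop:gauss}
On $\Z^d$ and $\R^d$, respectively,
\[
 \Big\|\ncsup{0<\rho<1}G_\rho f\Big\|_p\lesssim K^2\|f\|_p,\qquad
 \Big\|\ncsup{t>0}T_tf\Big\|_p\lesssim K^2\|f\|_p .
\]
\end{proposition}

\begin{proof}
By (M1) it suffices to consider finitely many parameters. Fix $J$, and let
$\Lambda$ be the set of pairs $(i,j)$ with $1\le i\le d$ and $j\le J$ odd and
positive. Give $\Omega=\Z^d\times\{-1,1\}^\Lambda$ the product of counting
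measure and uniform probability. Let $\sigma_{ij}$ send $(x,\varepsilon)$ to
$(x+\varepsilon_{ij}e_i,\varepsilon')$, where $\varepsilon'$ is $\varepsilon$
with the sign of $\varepsilon_{ij}$ reversed. These are commuting
measure-preserving involutions. For $S\subset\Lambda$, averaging over the finite
group generated by $\{\sigma_{ij}:(i,j)\in S\}$ is a conditional expectation
$\E_S$. The ranges decrease as $S$ increases.

Regard $f$ as a function on $\Omega$ which does not depend on $\varepsilon$.
Then
\[
 \E_Sf(x,\varepsilon)=2^{-|S|}\sum_{S'\subset S}
 f\Big(x+\sum_{(i,j)\in S'}\varepsilon_{ij}e_i\Big).
\]
Its average over $\varepsilon$ is the multiplier operator with symbol
$\prod_{(i,j)\in S}\cos^2\pi\xi_i$, applied to $f$. Let $U_{ij}$ be
independent and uniform on $[0,1]$, and put
$S(\rho)=\{(i,j)\in\Lambda:U_{ij}\le q(\rho^j)\}$. Since $q$ increases from $0$
to $1$ on $(0,1)$, these sets are nested. Thus (M4) applies to
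$(\E_{S(\rho)}f)_\rho$ for each $U$. Averaging the majorants over $\varepsilon$
and $U$, we obtain the bound $CK^2$ for the symbols
\[
 \prod_{(i,j)\in\Lambda}\big(1-q(\rho^j)+q(\rho^j)\cos^2\pi\xi_i\big).
\]
By \eqref{eq:jacobi} and the convergence of $\sum_jq(\rho^j)$, their kernels
tend to $g_\rho$ in $\ell^1$ as $J\to\infty$. This proves the first inequality.

The second is Rota's argument \cite{Rota}. Let $X_t$ be Brownian motion with
Lebesgue measure as initial law. For $t_1<\dots<t_m$, the $\sigma$-algebras
$\mathcal F_j=\sigma(X_{t_j},\dots,X_{t_m})$ are nested and $\sigma$-finite.
Moreover $\E(f(X_0)\mid\mathcal F_j)=T_{t_j}f(X_{t_j})$, and conditioning this
on $X_0$ gives $T_{2t_j}f(X_0)$. Apply (M4) and condition the majorant on $X_0$.
\end{proof}

\section{The finite range of radii}\label{sec:finite}

\subsection{Theta estimates and the size of the ball}

Let $Z$ be an integer random variable with $\Prob(Z=k)=\rho^{k^2}/h(\rho)$. Put
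\[
 \mu(\rho)=\E Z^2,\qquad W=(1-\rho)Z^2,\qquad
 \varphi(\omega)=\E e^{i\omega W},\qquad z(\zeta)=\rho e^{(1-\rho)\zeta}.
\]
Thus $\varphi(\omega)=h(z(i\omega))/h(\rho)$.

\begin{lemma}[uniform theta estimates]\label{lem:theta}
There is an absolute $\eta\in(0,1/4]$ such that, for all $0<\rho<1$:

\emph{(i)} $\E W\asymp\Var W\asymp\E W^3\asymp\rho$.

\emph{(ii)} For real $|\omega|\le\eta$,
\[
 \log\varphi(\omega)=i\omega\E W-\tfrac12\omega^2\Var W+O(\rho|\omega|^3),
 \qquad|\varphi(\omega)|\le e^{-c\rho\omega^2}.
\]

\emph{(iii)} For complex $|\zeta|\le2\eta$ and real $x$, one has $|z(\zeta)|<1$
and $|h(z(\zeta),x)|\le|h(z(\zeta))|$.
\end{lemma}

\begin{proof}
The three quantities in (i), divided by $\rho$, are positive and continuous on
$(0,1)$. All three ratios tend to $2$ as $\rho\to0$. By Riemann sums they tend to
$1/2$, $1/2$ and $15/8$ as $\rho\to1$. This proves (i). Consequently the first
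three derivatives of $\varphi$ are $O(\rho)$, and $|\varphi(\omega)-1|\le1/2$
for small $\omega$. Taylor's formula gives (ii).

For (iii), let $|\zeta|\le1/2$ and write $z=z(\zeta)=e^{-w}$. Since
$1-\rho\le-\log\rho$, we have $|\Im w|\le\Re w$, $|z|\le2\rho$ and
$1-|z|\ge(1-\rho)/2$. For each $j\ge1$, either $\Re z^j\ge0$ or
$|z^j|\le e^{-\pi/2}$. Hence $|1+z^j|\ge1/2$, so $q$ and $q'$ are bounded at
$z^j$ by an absolute constant. Therefore
\begin{equation}\label{eq:qder}
 \sum_{j\ge1}|\partial_\zeta q(z^j)|\lesssim(1-\rho)\sum_{j\ge1}j|z|^j
 \lesssim\frac\rho{1-\rho}.
\end{equation}
For $0\le s\le1$ and complex $q$ we have
$|1-sq|\le\exp\{-s(\Re q-|q|^2/2)\}$. By \eqref{eq:jacobi}, it is enough to show
that
\[
 \sum_{j\text{ odd}}\big(\Re q(z^j)-\tfrac12|q(z^j)|^2\big)\ge0 .
\]
At $\zeta=0$ this sum is at least
$\frac12\sum_{j\text{ odd}}\rho^j\ge\rho/(4(1-\rho))$. By \eqref{eq:qder} it
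changes by $O(|\zeta|\rho/(1-\rho))$. This proves (iii) for small $\eta$.
\end{proof}

\begin{lemma}[size of the ball]\label{lem:count}
There is an absolute $N_0$ with the following property. If $n\ge0$ is an integer
and
\begin{equation}\label{eq:window}
 N:=d\rho\ge N_0,\qquad |n-d\mu(\rho)|\le\frac{\sqrt N}{1-\rho},
\end{equation}
then $|B_{d,n}|\gtrsim N^{-1/2}\rho^{-n}h(\rho)^d$.
\end{lemma}

\begin{proof}
Let $X$ be the sum of $d$ independent copies of $Z^2$. Then
\[
 \rho^nh(\rho)^{-d}|B_{d,n}|=\E\big[\rho^{n-X}\mathbf 1_{\{X\le n\}}\big].
\]
The variable $(1-\rho)X$ has variance $\asymp N$, and $(1-\rho)n$ lies within
$O(1)$ standard deviations of its mean. By Lemma~\ref{lem:theta}(i) and the
Berry--Esseen theorem,
\[
 \Prob\big(0\le(1-\rho)(n-X)\le A\big)\ge(cA-C)N^{-1/2},\qquad0<A\le\sqrt N .
\]
Fix a large absolute $A$ and take $N_0\ge A^2$. If $\rho\ge1/2$, then
$\rho^{n-X}\ge e^{-2A}$ on this event, and the claim follows.

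If $\rho\le1/2$, we estimate $\Prob(X=n)$. For $|t|\le\pi$,
\[
 |\E e^{itZ^2}|^2\le1-2\Prob(Z^2=0)\Prob(Z^2=1)(1-\cos t)\le e^{-c\rho t^2}.
\]
Put $V=\Var X\asymp N$. Together with Lemma~\ref{lem:theta}(ii), the last bound
gives
\[
 \big|\E e^{it(X-\E X)}-e^{-Vt^2/2}\big|\lesssim N|t|^3e^{-cNt^2},
 \qquad|t|\le\pi.
\]
By Fourier inversion,
$\Prob(X=n)=(2\pi V)^{-1/2}e^{-(n-\E X)^2/2V}+O(N^{-1})$. This is
$\gtrsim N^{-1/2}$ if $N_0$ is large.
\end{proof}

\subsection{A band-limited majorant}

Put
\[
 w(\omega)=(1-|\omega|/\eta)_+\,e^{-|\omega|},\qquad
 \mathfrak a(t)=\int_{-\eta}^\eta w(\omega)e^{i\omega t}\,d\omega .
\]
Up to a positive factor, $\mathfrak a$ is the convolution of a Fej\'er kernel
with a Poisson kernel. Hence $(1+t^2)^{-1}\lesssim\mathfrak a(t)\lesssim1$.

\begin{definition}
Let $Q_{\rho,n}$ be convolution on $\Z^d$ with
\[
 \sqrt N\,g_\rho(y)\,\mathfrak a\big((1-\rho)(|y|^2-n)\big),\qquad N=d\rho .
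\]
\end{definition}

For $j\ge0$ we have
$\rho^j\le e^{-(1-\rho)j}\lesssim\mathfrak a(-(1-\rho)j)$. Take $j=n-|y|^2$ and
use Lemma~\ref{lem:count}. Under \eqref{eq:window} we obtain
\begin{equation}\label{eq:dominate}
 0\le M_{d,n}f\le CQ_{\rho,n}f\qquad(f\ge0).
\end{equation}
Let $H_\omega$ be convolution with $g_\rho(y)e^{i\omega(1-\rho)|y|^2}$. This
kernel has $\ell^1$ norm $1$ and multiplier
$\varphi(\omega)^d\,\Gamma(i\omega,\xi)$, where
\[
 \Gamma(\zeta,\xi)=\prod_{i=1}^d\frac{h(z(\zeta),\xi_i)}{h(z(\zeta))}.
\]
By Lemma~\ref{lem:theta}(iii), $\Gamma(\cdot,\xi)$ is analytic and bounded by
$1$ on $|\zeta|\le2\eta$. For real $\zeta$ it is the multiplier of
$G_{z(\zeta)}$. Also
\begin{equation}\label{eq:Qint}
 Q_{\rho,n}=\sqrt N\int_{-\eta}^\eta w(\omega)e^{-i\omega(1-\rho)n}H_\omega\,d\omega .
\end{equation}

\begin{proposition}[one window of radii]\label{prop:window}
Fix $\rho$ with $d\rho\ge N_0$, and let $\mathcal W$ be the set of $n$
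satisfying \eqref{eq:window}. For $f\ge0$,
\[
 \Big\|\ncsup{n\in\mathcal W}M_{d,n}f\Big\|_p\lesssim\sqrt K\,\|f\|_p .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:interp} and Lemma~\ref{lem:theta}(ii),
$\|H_\omega f\|_p\le e^{-cN\omega^2/K}\|f\|_p$. In \eqref{eq:Qint} the index $n$
occurs only in a scalar factor of modulus one. So (M2) gives
\[
 \Big\|\ncsup{n}Q_{\rho,n}f\Big\|_p
 \le\sqrt N\int_\R e^{-cN\omega^2/K}\,d\omega\,\|f\|_p\lesssim\sqrt K\,\|f\|_p .
\]
Now use \eqref{eq:dominate}.
\end{proof}

\begin{proposition}[exponentially accurate Gaussian model]\label{prop:model}
If $N=d\rho\ge1$, then for every $n$ there is a complex measure $\lambda$ on
$[-\eta,\eta]$, of total variation $O(1)$, such that
\[
 Q_{\rho,n}=\int_{-\eta}^\eta G_{z(u)}\,d\lambda(u)+R_{\rho,n}.
\]
The kernel of $R_{\rho,n}$ has $\ell^1$ norm $O(\sqrt N)$, and its multiplier is
$O(2^{-\sqrt N})$ uniformly in $\xi$.
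\end{proposition}

\begin{proof}
The multiplier of $Q_{\rho,n}$ is $L(\Gamma(\cdot,\xi))$, where
\[
 L(F)=\int_{-\eta}^\eta\Phi(\omega)F(i\omega)\,d\omega,\qquad
 \Phi(\omega)=\sqrt N\,w(\omega)e^{-i\omega(1-\rho)n}\varphi(\omega)^d .
\]
By Lemma~\ref{lem:theta}(ii), $|\Phi(\omega)|\le\sqrt Ne^{-cN\omega^2}$. Let
$m=\lfloor\sqrt N\rfloor$. For a polynomial $P$ of degree at most $m$,
Bernstein's inequality on the ellipses with foci $\pm\eta$ states that
\[
 |P(i\omega)|\le\Big(\frac{|\omega|}\eta+\sqrt{1+\frac{\omega^2}{\eta^2}}\Big)^m
 \max_{[-\eta,\eta]}|P|\le e^{m|\omega|/\eta}\max_{[-\eta,\eta]}|P| .
\]
Since $\int|\Phi(\omega)|e^{m|\omega|/\eta}\,d\omega\lesssim1$, it follows that
$|L(P)|\lesssim\max_{[-\eta,\eta]}|P|$. By the Hahn--Banach theorem there is a
measure $\lambda$ of total variation $O(1)$ with $L(P)=\int P\,d\lambda$ for all
such $P$. It does not depend on $\xi$.

By Cauchy's estimates, $\Gamma(\cdot,\xi)$ differs from its Taylor polynomial of
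degree $m$ by at most $2^{-m}$ on $|\zeta|\le\eta$. Hence
\[
 \Big|L(\Gamma(\cdot,\xi))-\int\Gamma(u,\xi)\,d\lambda(u)\Big|\lesssim2^{-m}.
\]
The $\ell^1$ bound follows from $\mathfrak a\lesssim1$.
\end{proof}

\section{Large radii}\label{sec:large}

In this section $S_r$ and $A_r$ denote the normalized averages over the sphere
and the ball of radius $r$ in $\R^d$.

\subsection{Comparison along the heat flow}

\begin{lemma}[domination from decay of the norm]\label{lem:drop}
Let $x\ge0$ belong to $L_p$ on $\R^d$, and let $t>0$ and $0<\varepsilon\le1$.
There is $z\ge0$ such that
\[
 x\le(1+\varepsilon)T_{2t}x+z,\qquad
 \|z\|_p^p\le\frac{(2/\varepsilon)^p}{p-1}\big(\|x\|_p^p-\|T_tx\|_p^p\big).
\]
\end{lemma}

\begin{proof}
For positive $a,b$ in any semifinite $L_p$ space,
\begin{equation}\label{eq:amgm}
 p\tr(ab^{p-1})\le(2-p)\tr(a^p)+2(p-1)\tr(a^{p/2}b^{p/2}).
\end{equation}
For numbers this is the weighted arithmetic--geometric mean inequality. Suppose
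$a=\sum\alpha_ie_i$ and $b=\sum\beta_jf_j$ are finite spectral decompositions
with projections of finite trace. Multiply the scalar inequality for
$(\alpha_i,\beta_j)$ by $\tr(e_if_j)\ge0$, sum, and use
$\sum_j\tr(e_if_j)\le\tr(e_i)$. The general case follows by spectral
approximation. We rewrite \eqref{eq:amgm} as
\begin{equation}\label{eq:bregman}
 (p-1)\|a^{p/2}-b^{p/2}\|_2^2\le\tr(a^p)-p\tr(ab^{p-1})+(p-1)\tr(b^p).
\end{equation}

Apply this on $\R^d\times\R^d$, with the measure $dy\,\gamma_t(v)\,dv$, to
\[
 a(y,v)=x(y),\qquad b(y,v)=T_tx(y+v).
\]
Here $\tr(a^p)=\|x\|_p^p$. The substitution $y\mapsto y-v$ shows that
$\tr(ab^{p-1})=\tr(b^p)=\|T_tx\|_p^p$. Thus the right side of
\eqref{eq:bregman} equals $\|x\|_p^p-\|T_tx\|_p^p$. Put $k=a^{1/2}-b^{1/2}$. By
(M5) with $\theta=1/p$,
\[
 \|k^2\|_p^p=\|k\|_{2p}^{2p}\le\|a^{p/2}-b^{p/2}\|_2^2
 \le\frac{\|x\|_p^p-\|T_tx\|_p^p}{p-1}.
\]
Finally $a=(b^{1/2}+k)^2\le(1+\varepsilon)b+(2/\varepsilon)k^2$. Integrate this
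against $\gamma_t(v)\,dv$, and take
$z=(2/\varepsilon)\int k^2(\cdot,v)\gamma_t(v)\,dv$.
\end{proof}

Fix $f\ge0$ and put $f_j=T_{2^j}f$ for $j\in\Z$. Apply the lemma to $x=f_{j-1}$
with $t=2^{j-1}$, and then apply $T_t$ to both sides. We obtain
$z_{j,\varepsilon}\ge0$ with
\begin{equation}\label{eq:step}
 f_j\le(1+\varepsilon)f_{j+1}+T_{2^{j-1}}z_{j,\varepsilon},\qquad
 \Big(\sum_{j\in\Z}\|z_{j,\varepsilon}\|_p^p\Big)^{1/p}\le\frac{2K}\varepsilon\|f\|_p .
\end{equation}
The second estimate holds because the differences
$\|f_{j-1}\|_p^p-\|f_j\|_p^p$ telescope and $(p-1)^{-1/p}\le K$.

\begin{lemma}[spheres smoothed by the heat flow]\label{lem:heat-sphere}
If $0<\delta\le d^{-1/2}$, then
\[
 \Big\|\ncsup{r>0}S_rT_{\delta^2r^2}f\Big\|_p\lesssim(K^2+K/\delta)\|f\|_p .
\]
\end{lemma}

\begin{proof}
Choose the integer $j_0\le0$ with $2^{j_0}\le\delta^2<2^{j_0+1}$. Put $I=3-j_0$
and $\varepsilon_i=(i+1)^{-2}$. For $2^k\le r<2^{k+1}$ let $j=2k+j_0$, so that
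$2^j\le\delta^2r^2$ and $2^{j+I}\ge2r^2$. Iterate \eqref{eq:step}, using
$\prod_i(1+\varepsilon_i)<\infty$, and apply $S_rT_{\delta^2r^2-2^j}$. This gives
\begin{equation}\label{eq:telescope}
 S_rT_{\delta^2r^2}f\le C\,S_rT_sf
 +C\sum_{i=0}^{I-1}S_rT_{s_i(r)}z_{j+i,\varepsilon_i},
\end{equation}
where $s\ge2r^2$ and
$s_i(r)=\delta^2r^2-2^j+2^{j+i-1}\ge\delta^24^k2^{i-2}$.

Let $\vartheta$ be uniform on the unit sphere. Comparison of even moments gives
$\E e^{x\cdot\vartheta}\le e^{|x|^2/2d}$. Hence the kernel of $S_rT_s$ is at most
\[
 \gamma_s(x)\exp\Big(\frac{r^2|x|^2}{2ds^2}\Big)
 =\Big(1-\frac{r^2}{ds}\Big)^{-d/2}\gamma_{s'}(x)\le\sqrt2\,\gamma_{s'}(x),
 \qquad s'=s\Big(1-\frac{r^2}{ds}\Big)^{-1}.
\]
By Proposition~\ref{prop:gauss}, the first terms in \eqref{eq:telescope} have a
common majorant of norm $O(K^2\|f\|_p)$.

Now fix $i$ and $k$, and let
$\nu_r(x)=\E\gamma_{s_i(r)}(x-r\vartheta)$ be the kernel of $S_rT_{s_i(r)}$. We
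have $\|\partial_{x_1}\gamma_s\|_1\le s^{-1/2}$ and
$\|\partial_s\gamma_s\|_1\le\sqrt d/s$. Therefore
\[
 \int_{2^k}^{2^{k+1}}\|\partial_r\nu_r\|_1\,dr
 \lesssim\delta^{-1}2^{-i/2}+\sqrt d\,2^{-i}\lesssim\delta^{-1}2^{-i/2}.
\]
On this block of radii, $\nu_r$ is bounded pointwise by
\[
 \nu_{k,i}=\nu_{2^k}+\int_{2^k}^{2^{k+1}}|\partial_r\nu_r|\,dr .
\]
Since $2^{I/2}\le4/\delta$, we have
$\|\nu_{k,i}\|_1\lesssim\delta^{-1}2^{-i/2}$. By (M2), the $i$th terms of the
sum in \eqref{eq:telescope} have, for all $r>0$, the common majorant
\[
 b_i=\Big(\sum_{k\in\Z}\big(\nu_{k,i}*z_{2k+j_0+i,\varepsilon_i}\big)^p\Big)^{1/p}.
\]
By \eqref{eq:step}, $\|b_i\|_p\lesssim K\delta^{-1}(i+1)^22^{-i/2}\|f\|_p$.
Summing over $i$ completes the proof.
\end{proof}

Put $P_u(t)=u/(1+u^2t^2)$ and $S_r^{(u)}=\int_\R S_{re^t}P_u(t)\,dt$.

\begin{lemma}[spheres smoothed in the radius]\label{lem:radial}
For $u\ge10$ and every $d\ge1$,
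\[
 \Big\|\ncsup{r>0}S_r^{(u)}f\Big\|_p\lesssim(K^2+uK)\|f\|_p .
\]
\end{lemma}

\begin{proof}
Let $Y_0$ be a standard Gaussian vector independent of $\vartheta$. Put $Y=Y_0$
if $u\le\sqrt d$, and $Y=\vartheta+Y_0/u$ otherwise. Let $D_r$ be convolution
with the law of $rY$. It equals $T_{r^2}$ in the first case and
$S_rT_{r^2/u^2}$ in the second. By Proposition~\ref{prop:gauss} and
Lemma~\ref{lem:heat-sphere}, the family $(D_rf)$ has a majorant $b$ of norm
$O((K^2+uK)\|f\|_p)$.

In both cases $\Var|Y|^2\le6u^{-2}(\E|Y|^2)^2$. Put
$t_0=\frac12\log\E|Y|^2$. By Chebyshev's inequality,
$\big|\log|Y|-t_0\big|\le4/u$ with probability at least $1/2$. A translation by
at most $4/u$ changes $P_u$ by a bounded factor. As $Y$ is rotation invariant,
\[
 \pi b\ge\int D_{re^{t-t_0}}f\,P_u(t)\,dt
 =\int S_{re^t}f\;\E P_u(t+t_0-\log|Y|)\,dt\ge cS_r^{(u)}f .\qedhere
\]
\end{proof}

\subsection{The continuous theorem and its transfer}

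\begin{proposition}[Euclidean balls in $\R^d$]\label{prop:cont}
For every $d\ge1$, one has $\|\ncsup{r>0}A_rf\|_p\lesssim K^2\|f\|_p$. If
$d\ge6K$, the same estimate holds for $S_r$.
\end{proposition}

\begin{proof}
Polar coordinates give $A_r=\int_{-\infty}^0S_{re^t}\,d\,e^{dt}\,dt$. Thus
$A_rf\le CS_r^{(10d)}f$, and Lemma~\ref{lem:radial} suffices when $d<6K$. It
remains to prove the spherical estimate for $d\ge6K$. We use the Mellin
transform, as in Cowling and Mauceri \cite{CM}.

Put $m=\lceil2K\rceil$, so that $m+1\le d/2$, and let $u_j=2^{j+2}m$. Choose a
real even Schwartz function $\psi$ whose transform
$\widehat\psi(v)=\int\psi(t)e^{-ivt}\,dt$ takes values in $[0,1]$, equals $1$ on
$[-1,1]$, and vanishes outside $[-2,2]$. Let $\psi_j(t)=u_j\psi(u_jt)$. Put
$\chi_0=\psi_0$ and $\chi_j=\psi_j-\psi_{j-1}$ for $j\ge1$, and define
\[
 D_{j,r}=\int_\R S_{re^t}\chi_j(t)\,dt .
\]
For each $r$ we have $S_rf=\sum_{j\ge0}D_{j,r}f$ in $L_p$, since
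$r\mapsto S_rf$ is bounded and continuous. Also $|\chi_j|\lesssim P_{u_j}$. Apply
Lemma~\ref{lem:radial} at $p$, and at the exponent $p_0$ whose conjugate is $2K$.
This gives
\begin{equation}\label{eq:Dp0}
 \Big\|\ncsup{r}D_{0,r}f\Big\|_p\lesssim K^2\|f\|_p,\qquad
 \Big\|\ncsup{r}D_{j,r}f\Big\|_{p_0}\lesssim2^jK^2\|f\|_{p_0}.
\end{equation}

We next prove an $L_2$ bound for $j\ge1$. One has $S_r=\beta(r\sqrt{-\Delta})$,
where $\beta(s)=\Gamma(d/2)(2/s)^{d/2-1}J_{d/2-1}(s)$; here $\Gamma$ is Euler's
function. For $0<\Re\zeta<(d-1)/2$,
\[
 \int_0^\infty\beta(s)s^{\zeta-1}\,ds=\mathcal B(\zeta)
 :=2^{\zeta-1}\frac{\Gamma(\zeta/2)\Gamma(d/2)}{\Gamma((d-\zeta)/2)} .
\]
The function $\widehat\chi_j$ is supported in $u_{j-1}\le|v|\le4u_{j-1}$, away
from the pole of $\mathcal B$ at zero. Parseval's formula, followed by the limit
$\Re\zeta\downarrow0$, yields
\begin{equation}\label{eq:mellin}
 D_{j,r}=\frac1{2\pi}\int_\R\widehat\chi_j(v)\,\mathcal B(iv)\,r^{-iv}(-\Delta)^{-iv/2}\,dv .
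\end{equation}
The identity
$|\Gamma(x)/\Gamma(x+iy)|^2=\prod_{k\ge0}(1+y^2/(x+k)^2)$, with $y=v/2$, gives
\[
 |v\mathcal B(iv)|^2=\prod_{k\ge0}\frac{1+y^2/(d/2+k)^2}{1+y^2/(1+k)^2}
 \le\prod_{k=1}^m\Big(1+\frac{y^2}{k^2}\Big)^{-1}\le\Big(\frac{2m}{|v|}\Big)^{2m}.
\]
Imaginary powers of $-\Delta$ are unitary on $L_2$. Hence (M2) and
\eqref{eq:mellin} imply
\[
 \Big\|\ncsup{r}D_{j,r}f\Big\|_2\lesssim(2m/u_{j-1})^m\|f\|_2=2^{-jm}\|f\|_2 .
\]
Interpolate this with \eqref{eq:Dp0} by (M3), on finite sets of radii. The
weight of the $L_2$ endpoint is $1/(K-1)\ge1/K$. We obtain
\[
 \Big\|\ncsup{r}D_{j,r}f\Big\|_p\lesssim2^j2^{-jm/K}K^2\|f\|_p\le2^{-j}K^2\|f\|_p,
\]
and summation over $j$ finishes the proof.
\end{proof}

\begin{corollary}[large discrete radii]\label{cor:large}
On $\Z^d$ one has $\|\ncsup{n>d^3}M_{d,n}f\|_p\lesssim K^2\|f\|_p$.
\end{corollary}

\begin{proof}
We use the comparison argument of \cite{BMSW-cubes}. Let $Q=[-1/2,1/2)^d$, and
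define $F$ on $\R^d$ by $F=f(x)$ on $x+Q$. Put $t=\sqrt n>d^{3/2}$. The set
$B_{d,n}+Q$ contains the ball of radius $t-\sqrt d/2$ about $0$. For $y\in x+Q$,
the set $x+B_{d,n}+Q$ lies in the ball of radius $t+\sqrt d$ about $y$. Thus, for
$f\ge0$,
\begin{equation}\label{eq:compare}
 M_{d,n}f(x)\le\Big(\frac{t+\sqrt d}{t-\sqrt d/2}\Big)^dA_{t+\sqrt d}F(y)
 \le2e\,A_{t+\sqrt d}F(y).
\end{equation}
If $b$ is a majorant of $(A_rF)$, then $x\mapsto2e\int_{x+Q}b$ is a majorant of
the discrete family, of norm at most $2e\|b\|_p$.
\end{proof}

\section{Proof of the main results}\label{sec:assembly}

\subsection{Coverage of all radii}

We prove the upper bound in Theorem~\ref{thm:main}. The case $p=\infty$ is
trivial, and $2<p<\infty$ follows from $p=2$ by (M3). So let $1<p\le2$,
$K=p/(p-1)$ and $f\ge0$. By Corollary~\ref{cor:large}, and since $M_{d,0}$ is the
identity, it remains to treat $1\le n\le d^3$.

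Put $\kappa_n=\min(n,d)$. The function $\mu$ is continuous and
$\mu(\rho)\asymp\rho/(1-\rho)$, by Lemma~\ref{lem:theta}(i). Hence we can choose
$\rho_n$ with $d\mu(\rho_n)=n$, and
\begin{equation}\label{eq:scales}
 N_n:=d\rho_n\asymp\kappa_n,\qquad
 \frac{\sqrt{N_n}}{1-\rho_n}\asymp\frac n{\sqrt{\kappa_n}} .
\end{equation}
Fix an absolute $\kappa_0$ such that $\kappa_n\ge\kappa_0$ implies
$N_n\ge\max(N_0,1)$. We shall use the observation that
\begin{equation}\label{eq:levels}
 1\le n\le d^3\ \text{ and }\ \kappa_n\le X\quad\Longrightarrow\quad n\le X^3 .
\end{equation}
In particular, at most $\kappa_0^3$ levels have $\kappa_n<\kappa_0$. They
contribute $O(\|f\|_p)$, because each $M_{d,n}$ is a contraction.

Next consider the levels with $\kappa_0\le\kappa_n\le K^{5/2}$. By
\eqref{eq:levels} they meet $O(\log K)$ dyadic intervals. By \eqref{eq:scales},
the window \eqref{eq:window} associated with $\rho_n$ is centered at $n$ and has
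radius $\gtrsim nK^{-5/4}$. Thus $O(K^{5/4}\log K)$ windows cover all these
levels. By Proposition~\ref{prop:window} their total contribution is
\[
 O\big(K^{7/4}\log K\,\|f\|_p\big)=O(K^2\|f\|_p).
\]

For the remaining levels, $\kappa_n>K^{5/2}$ and $\kappa_n\ge\kappa_0$. Use
\eqref{eq:dominate} with $\rho=\rho_n$, and Proposition~\ref{prop:model}. If $b$
is a majorant of $(G_\rho f)$, then $Cb$ is a majorant of the real and imaginary
parts of all the Gaussian integrals. By Proposition~\ref{prop:gauss}, they
contribute $O(K^2\|f\|_p)$. For the residuals, \eqref{eq:interp} gives
\[
 \|R_{\rho_n,n}f\|_p\lesssim\sqrt{\kappa_n}\,e^{-c\sqrt{\kappa_n}/K}\|f\|_p
 \le\sqrt{\kappa_n}\,e^{-c\kappa_n^{1/10}}\|f\|_p .
\]
By \eqref{eq:levels}, the sum of these bounds over $n\le d^3$ is $O(\|f\|_p)$.
This completes the proof of the upper bound.\qed

\subsection{Ergodic averages and the lower bound}

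\begin{proof}[Proof of Corollary~\ref{cor:ergodic}]
This is Calder\'on's transference argument. Let $a\ge0$ and fix $n_*$. Put
$Q_L=[-L,L]^d\cap\Z^d$ and $f(x)=\alpha_x(a)\mathbf 1_{Q_{L+n_*}}(x)$. For
$x\in Q_L$ and $n\le n_*$ we have $M_{d,n}f(x)=\alpha_x(M_n^\alpha a)$. If $b$ is
a majorant of $(M_{d,n}f)$, then $|Q_L|^{-1}\sum_{x\in Q_L}\alpha_{-x}(b(x))$ is
a majorant of $(M_n^\alpha a)_{n\le n_*}$, of norm at most
$|Q_L|^{-1/p}\|b\|_p$. Letting $L\to\infty$ and using (M1), we obtain
\begin{equation}\label{eq:transfer}
 \Big\|\ncsup{n}M_n^\alpha a\Big\|_p\le\mathfrak C(p,d)\|a\|_p,\qquad a\ge0 .
\end{equation}
The corollary follows.
\end{proof}

We now prove the lower bound in Theorem~\ref{thm:main}. Since
$\mathfrak C(p,d)\ge1$, we may assume $1<p\le2$. We realize by ball averages the
triangular-truncation example behind the sharpness of Doob's inequality
\cite{JX05}.

Let $m_n(\theta)$ be the multiplier of $M_{d,n}$ at $(\theta,0,\dots,0)$. It is
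continuous, $m_n(0)=1$, and
\[
 |1-e(\theta)|\,|m_n(\theta)|\le
 \frac{|B_{d,n}\triangle(B_{d,n}+e_1)|}{|B_{d,n}|}\longrightarrow0
 \qquad(n\to\infty).
\]
Fix an integer $s\ge2$ and $\varepsilon>0$. Starting with $\theta_1=1/2$, we can
therefore choose in turn integers $n_j>n_{j-1}$ and numbers
$0<\theta_{j+1}\le\theta_j/2$ such that
\begin{align*}
 |m_n(\theta)|&\le\varepsilon&&\text{if }n\ge n_j\text{ and }\theta_j/2\le|\theta|\le1/2,\\
 |m_n(\theta)-1|&\le\varepsilon&&\text{if }n\le n_j\text{ and }|\theta|\le\theta_{j+1}.
\end{align*}
On $s\times s$ matrices let
$\alpha_x(a)_{kl}=e((\theta_k-\theta_l)x_1)a_{kl}$. Then $M^\alpha_{n_j}$
multiplies $a_{kl}$ by $m_{n_j}(\theta_k-\theta_l)$. Let $\Pi_j$ be the
projection onto the coordinates with index greater than $j$. As
$\varepsilon\to0$, the matrix $M^\alpha_{n_j}a$ tends to the sum of
$\Pi_ja\Pi_j$ and the first $j$ diagonal terms of $a$. By \eqref{eq:transfer} and
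compactness, for every $a\ge0$ there is $b$ with
\[
 \Pi_ja\Pi_j\le b\quad(1\le j\le s),\qquad\|b\|_p\le\mathfrak C(p,d)\|a\|_p .
\]

Let $H_{kl}=1/(l-k)$ for $k\ne l$ and $H_{kk}=0$. Let $H_j$ be the $j$th row of
$H$, and let $H^+$ be its strictly upper triangular part. Then
\[
 \tr\big(a\,(H^+)^*H^+\big)=\sum_j\tr(\Pi_ja\Pi_jH_j^*H_j)\le\tr(b\,H^*H)
 \le\mathfrak C(p,d)\|a\|_p\|H\|_{2K}^2 .
\]
By duality, $\|H^+\|_{2K}^2\le\mathfrak C(p,d)\|H\|_{2K}^2$. Hilbert's inequality
gives $\|H\|_{2K}\le\pi s^{1/2K}$. Testing on the constant vector gives
\[
 \|H^+\|_{2K}\ge\|H^+\|_\infty\ge\sum_{k=1}^{s-1}\frac{1-k/s}k\ge\log s-1 .
\]
With $s=\lceil e^{2K}\rceil$ we conclude that
$\mathfrak C(p,d)\ge K^2/(2\pi e)^2$. Only matrix algebras were used. This
completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{The Fefferman--Stein inequality}

\begin{proof}[Proof of Theorem~\ref{thm:FS}]
We may assume $f_j\ge0$. Doob's maximal inequality holds in $L^p(\ell^q)$ for
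$1<p,q<\infty$ \cite[Theorem~3.2.7]{HNVW}. Using it in place of (M4) in the proof
of Proposition~\ref{prop:gauss}, we obtain the required estimate for
$\sup_\rho G_\rho$. Deleaval and Kriegler \cite{DK} proved that the
Fefferman--Stein inequality for $\sup_rA_r$ on $L^p(\R^d;\ell^q)$ has a constant
independent of $d$. By \eqref{eq:compare}, this controls the levels $n>d^3$. The
levels $n\le d^3$ with $\kappa_n<\kappa_0$ are again bounded in number.

For the other levels, \eqref{eq:dominate} and Proposition~\ref{prop:model} give
\[
 M_{d,n}f_j\lesssim\sup_\rho G_\rho f_j+|R_{\rho_n,n}f_j| .
\]
Choose $\theta>0$, depending only on $p$ and $q$, such that $\ell^p(\ell^q)$ is
the complex interpolation space between some $\ell^{p_1}(\ell^{q_1})$, with
$1<p_1,q_1<\infty$, and $\ell^2(\ell^2)$, the latter having weight $\theta$. The
kernel bound of Proposition~\ref{prop:model} applies on the first space, and the
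multiplier bound on the second. Hence $R_{\rho_n,n}$ has norm
$O(\sqrt{\kappa_n}\,e^{-c\theta\sqrt{\kappa_n}})$ on $\ell^p(\ell^q)$. By
\eqref{eq:levels}, the sum of these norms over $n\le d^3$ is bounded
independently of $d$.
\end{proof}

\end{document}
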